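\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A parameterized linear formulation of the integer hull\\ for coefficients encoded in binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $P\subseteq\R^n$ be defined by $m$ inequalities with $\ph$-bit integer coefficients. Lenstra (1983) showed that one can optimize over the integer hull $P_I$ in time $f(n)$ times a polynomial whose degree does not depend on $n$. In the classical linear descriptions of $P_I$, however, the exponent of $\ph$ grows with $n$, and already the integer hull of a simplex can have $\Omega(\ph^{n-1})$ vertices. Our \emph{main result} is that $P_I$ has an exact extended formulation of size $f(n,\eps)\cdot m^{\lfloor n/2\rfloor}\cdot\ph^{2+\eps}$ for every $\eps>0$. For fixed $n$ and $m$ there is even a universal system of size $O(\ph^{2+\eps})$ whose right-hand side is affine in the binary digits of the input. This is a counterpart of a theorem of Eisenbrand and Rothvoss (SODA 2026) in which the largest coefficient is no longer a parameter. It gives linear programs of fixed-parameter size for knapsack polytopes and for the configuration LP of cutting stock. The main tool is a merging principle: distant parts of the integer hull can share one copy of a recursively built linear program without loss of exactness.
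\end{abstract}

\section{Introduction}

\emph{Integer programming} is the problem of maximizing a linear function over the integer points of a polyhedron
\[
P=\{x\in\R^n : Ax\le b\},\qquad A\in\Z^{m\times n},\ b\in\Z^m .
\]
This is linear programming over the \emph{integer hull} $P_I=\conv(P\cap\Z^n)$, and we ask how large that linear program has to be. Throughout, the entries of $A$ and $b$ have absolute value less than $2^\ph$, where $\ph\ge2$. An \emph{extended formulation} of $P_I$ is a linear system in $x$ and additional variables whose solution set projects exactly onto $P_I$.

Lenstra~\cite{Len83} proved that integer programming is fixed-parameter tractable in the dimension: it can be solved in time $f(n)(m\ph)^{O(1)}$. The known polyhedral bounds are weaker. Extending work of Hayes and Larman~\cite{HL83}, Cook, Hartmann, Kannan and McDiarmid~\cite{CHKM92} showed that $P_I$ has at most $f(n)\,m^n\ph^{n-1}$ vertices, which gives an extended formulation of that size. B\'ar\'any, Howe and Lov\'asz~\cite{BHL92} showed that $\Omega(\ph^{n-1})$ vertices occur even for simplices; see~\cite{CVGMZ26} for a recent account. A fast algorithm does not by itself give a small formulation, as the matching polytope shows~\cite{Rot17}.

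Formulations of fixed-parameter size are known if $\Delta=\|A\|_\infty$ is a second parameter. Cook, Gerards, Schrijver and Tardos~\cite{CGST86} showed that one matrix describes $P_I$ for all $b$. Eisenbrand and Rothvoss~\cite{ER26} proved that the right-hand side of such a description can be made affine in $b$ on the residue classes of a modulus that depends on $n$ and $\Delta$. Periodicity of this kind~\cite{CKLPP24,Lig26} has since led to the solution of the 4-block conjecture~\cite{JOW26,KLL26}. It is tied to small coefficients: for the single inequality $\Delta x\le b$, the modulus must already be a multiple of $\Delta$. To our knowledge, for binary-encoded coefficients no formulation with an exponent of $\ph$ independent of $n$ was known, even for a knapsack polytope.

\subsection*{Contribution}

We show that the exponent of $\ph$ can be brought arbitrarily close to $2$ in every dimension.

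\begin{theorem}\label{thm:main}
For $n\ge2$ and rational $\eps>0$ there is a number $f(n,\eps)$ with the following property. For every polyhedron $P\subseteq\R^n$ given by $m$ inequalities with $\ph$-bit integer coefficients, $P_I$ has an extended formulation with at most
\[
f(n,\eps)\cdot m^{\lfloor n/2\rfloor}\cdot\ph^{2+\eps}
\]
variables and inequalities. It can be computed in time $f(n,\eps)\,m^{O(n)}\ph^{O(1)}$, where the exponent of $\ph$ is an absolute constant.
\end{theorem}

The constraint matrix need not depend on the input at all. Let $\langle A,b\rangle$ be the $0/1$ vector of the binary digits of $A$ and $b$, where each entry is written as a difference of two nonnegative $\ph$-bit numbers.

\begin{theorem}\label{thm:universal}
For all $n,m,\eps$ and $\ph$ there are matrices $B,B',C$ and a vector $d$, with entries in $\{0,\pm1,\pm2\}$ and at most $f(n,m,\eps)\cdot\ph^{2+\eps}$ nonzero entries in total, such that the following holds:
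\begin{quote}
For every polytope $P=\{x\in\R^n:Ax\le b\}$ with $m$ inequalities and $\ph$-bit integer coefficients,
\[
P_I=\big\{x\in\R^n:\ \exists y\ \ Bx+B'y\le d+C\langle A,b\rangle\big\}.
\]
\end{quote}
\end{theorem}

\begin{remark}
These formulations have fixed-parameter size when the number of inequalities is bounded in terms of $n$ or is a second parameter. We do not know whether the factor $m^{\lfloor n/2\rfloor}$ can be replaced by a polynomial of fixed degree. The function $f$ is large, and we do not claim a faster algorithm for integer programming.
\end{remark}

\subsubsection*{Applications}

Section~\ref{sec:app} contains three consequences.

\medskip\noindent
i) The integer hull of a knapsack problem with $n$ item types and binary-encoded sizes and multiplicities has a formulation of size $f(n,\eps)\ph^{2+\eps}$. So does the Gilmore--Gomory LP for cutting stock~\cite{GG61}.

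\medskip\noindent
ii) Bockmayr and Eisenbrand~\cite{BE01} showed that the elementary closure of a polytope has polynomially many facets in fixed dimension, with an exponent of $\ph$ that grows with $n$. We give an extended formulation of size $f(n,\eps)\,m^n\ph^{2+\eps}$.

\medskip\noindent
iii) In~\cite{ER26}, the integrality constraints of the second stage of a 2-stage stochastic program are removed when the second-stage matrices have small entries. We remove them for arbitrary entries, at the price of writing the first-stage variables in binary.

\subsubsection*{Proof idea}

It suffices to treat simplices. As in~\cite{HL83,CHKM92}, we cut a simplex into cells according to the magnitudes of the slacks. Our cells are much wider than the classical ones: each slack may vary by a factor $2^\ell$, where $\ell=\ph^{1-\delta}$. A cell either contains no vertex of $P_I$, or poses a problem of lower dimension, or poses a problem with $O(\ell)$-bit coefficients. Recursing separately on each cell of the third kind would again give an exponent that grows with $n$.

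Instead, cells that are far apart \emph{share} one copy of the recursive linear program. This copy reads its instance from a vector of bits. A fractional solution can therefore feed it a mixture of instances, and then its output is slightly wrong. The heart of the proof is Proposition~\ref{prop:merge}, which shows that the error is harmless. We first constrain each cell by some hulls of lower dimension. After that, if a valid inequality is violated in one cell, then it has large slack in \emph{all other} cells that share the copy. The error and the slack are both proportional to the weight of these other cells, and the slack is larger.

Several ingredients are classical. We use basis reduction~\cite{LLL82}, Balas' formulation of unions~\cite{Bal79}, and the simulation of circuits by linear programs~\cite{Val82,Yan91,ABTW19}. A quantitative robustness of this simulation also underlies the work of Hrube\v{s}~\cite{Hru20}. Taking midpoints of integer points of equal parity goes back to Bell and Scarf~\cite{Bel77,Sca77}. Reductions of mixed-integer hulls to integer hulls in fixed dimension appear in~\cite{HOW15}.

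\section{Linear programs with binary input}\label{sec:lp}

From now on $\|\cdot\|$ is the maximum norm and $\dist$ is the corresponding distance. The constants in $O(\cdot)$ depend only on $n$ and $\eps$, and we assume $\eps\le1$. For a polytope $H\subseteq\R^n$ let
\[
\wh H=\{(t,tx):t\ge0,\ x\in H\}\cup\{0\}\subseteq\R^{1+n}.
\]
Polytopes may be empty.

\begin{definition}\label{def:form}
Let $(H_\beta)_{\beta\in\mathcal B}$ be a family of polytopes in $\R^n$ with $\mathcal B\subseteq\{0,1\}^q$. Consider a homogeneous linear system with coefficients in $\{0,\pm1,\pm2\}$, in variables $t\in\R$, $u\in\R^q$, $x\in\R^n$ and auxiliary variables, which includes the constraints $0\le u_j\le t$. Let $F$ be its projection onto $(t,u,x)$. The system is a \emph{formulation} of the family with \emph{sensitivity} $\rho$ if, for every $\beta\in\mathcal B$,
\begin{enumerate}[(F1)]
\item $(1,\beta,x)\in F$ for all $x\in H_\beta$, and
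\item $\dist\big((t,x),\wh H_\beta\big)\le 2^\rho\,\|u-t\beta\|$ for all $(t,u,x)\in F$.
\end{enumerate}
Its \emph{size} is the number of nonzero coefficients.
\end{definition}

Setting $t=1$ and $u=\beta$ gives an extended formulation of $H_\beta$. We call $e=\|u-t\beta\|$ the \emph{input error} with respect to $\beta$. A coefficient $2^\lambda$ is written with $\lambda$ doubling equations. We use three constructions.

\paragraph{Circuits.}
Take a Boolean circuit with input $\beta$, negations, and conjunctions of fan-in two. Introduce a variable in $[0,t]$ for each wire, using $u$ for the inputs. A negation of $y$ is $t-y$. A conjunction $y$ of $y'$ and $y''$ satisfies
\[
y\le y',\qquad y\le y'',\qquad y\ge y'+y''-t .
\]
The error of a wire is the distance of its variable from $t$ times its Boolean value on input $\beta$. The error of a gate is at most the sum of the errors of its inputs. Hence every wire at depth $d$ has error at most $2^de$.

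\paragraph{Variable coefficients.}
Let $u_j$ be a wire with Boolean value $\beta_j$ and error $e_j$, and let $y$ be a variable with $|y|\le2^\lambda t$. Introduce $w$ with
\[
|w|\le 2^\lambda u_j,\qquad |y-w|\le2^\lambda(t-u_j).
\]
Then $|w-\beta_jy|\le2^\lambda e_j$, and $w=\beta_jy$ is feasible if $e_j=0$. By summing over binary digits, we can impose a linear equation in $O(1)$ such variables whose $\lambda$-bit coefficients are given by wires. This costs size $O(\lambda^2)$. The equation with the true coefficients then holds up to $2^{O(\lambda)}$ times the largest wire error.

\paragraph{Sums.}
Given systems with variables $(t_i,u_i,x_i)$, their \emph{sum} is obtained by adding the equation $(t,u,x)=\sum_i(t_i,u_i,x_i)$. Since the entries of $u_i$ lie in $[0,t_i]$, the vectors $u_i-t_i\beta$ all lie in one orthant. So no summand has a larger input error than the sum. In particular, the sum of $N$ formulations with sensitivity $\rho$ is a formulation of the convex hull of the union, with sensitivity $\rho+\log_2N$.

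\subsubsection*{Short computations}

A computation is \emph{short} if it performs $O(\ph)$ additions, multiplications, divisions with remainder and comparisons, on $O(1)$ registers holding integers with $O(\ph)$ bits. It may contain constants with $O(\ph)$ bits. Each of these operations has a Boolean circuit of size $\ph\log^{O(1)}\ph$ and depth $O(\log^3\ph)$; see~\cite[Chapter~3]{Weg87}. Unrolling a short computation therefore gives a circuit of
\begin{equation}\label{eq:circuit}
\text{size }\ph^2\log^{O(1)}\ph\quad\text{and}\quad\text{depth }O(\ph\log^3\ph).
\end{equation}
Linear algebra and vertex enumeration for $O(1)$ inequalities with $O(\ph)$-bit coefficients are short. So is basis reduction in fixed dimension~\cite[Proposition~1.26]{LLL82}. It will be essential that the depth in~\eqref{eq:circuit} is nearly linear.

An \emph{$(n,\ph)$-instance} is a system $Ax\le b$ of $2n+1$ inequalities in $n$ variables, with $\ph$-bit integer coefficients, such that $Ax\le0$ only for $x=0$. Every simplex of dimension at most $n$ in $\R^n$ whose vertices have $O(\ph)$ bits is described by an $(n,O(\ph))$-instance, and so is the empty set. A \emph{formulation for $(n,\ph)$-instances} is a formulation of the family of their integer hulls, indexed by $\beta=\langle A,b\rangle$.

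A family $(H_\beta)$ in $\R^n$, indexed by strings of length $O(\ph)$, is \emph{$j$-reducible} if
\[
H_\beta=\conv\bigcup_{i=1}^{O(1)}\psi_i\big((Q_i)_I\big),
\]
where each $Q_i\subseteq\R^j$ is a polytope given by $O(1)$ inequalities, each $\psi_i:\R^j\to\R^n$ is a rational affine map, and a short computation produces them from $\beta$. Here $j\le n$. Polytopes in fewer than $j$ variables are padded with zero coordinates.

\begin{lemma}\label{lem:reduce}
For a $j$-reducible family there is an integer $c=O(1)$ with the following property. If $(j,c\ph)$-instances have a formulation of size $S$ and sensitivity $\rho$, then the family has a formulation of size $O(S)+\ph^2\log^{O(1)}\ph$ and sensitivity $\rho+O(\ph\log^3\ph)$.
\end{lemma}

\begin{proof}
Each $Q_i$ is the union of the $O(1)$ simplices spanned by its vertices. So we may assume that each $Q_i$ is a $(j,c\ph)$-instance, filling unused positions with the empty instance. By taking a sum, it suffices to treat one pair $(Q,\psi)$.

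Compute $Q$ and $\psi$ by a circuit, and use the wires for $Q$ as the input of the given formulation. Let $y$ be its output. Write $\psi(y)=(Ty+o)/\nu$ with integral $T,o$ and a positive integer $\nu$. Add the bounds $\|x\|,\|y\|\le2^{O(\ph)}t$ and the equation $\nu x=Ty+to$ with variable coefficients. Condition (F1) holds by construction. By~\eqref{eq:circuit}, all wire errors are at most $e'=2^{O(\ph\log^3\ph)}e$. Thus $(t,y)$ is within $2^\rho e'$ of $\wh{Q_I}$, and the equation holds up to $2^{O(\ph)}e'$. This gives (F2).
\end{proof}

\section{Proof of the main theorem}

Theorems~\ref{thm:main} and~\ref{thm:universal} follow from the next statement, which is suited to induction.

\begin{theorem}\label{thm:induction}
For every $n\ge0$ and $\eps>0$, the $(n,\ph)$-instances have a formulation of size $O(\ph^{2+\eps})$ and sensitivity $O(\ph\log^3\ph)$.
\end{theorem}

In Sections~\ref{sec:cells}--\ref{sec:merge} we fix an $(n,\ph)$-instance $P=\{x:Ax\le b\}$ with $n\ge1$ and rows $a_1,\dots,a_M$, where $M=2n+1$. Put
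\[
\delta=\frac{\eps}{4M},\qquad \ell=\lceil\ph^{1-\delta}\rceil,\qquad D=2^\ell .
\]
We assume $\ph\ge\ph_0$ for a large constant $\ph_0$, so that $D$ exceeds the constants it is compared with.

\subsection{Three kinds of cells}\label{sec:cells}

Let $s_i(x)=b_i+1-a_i^Tx$. Then $1\le s_i(x)\le2^{O(\ph)}$ on $P$, and
\begin{equation}\label{eq:positive}
\text{an integer point $x$ lies in $P$ if $s_i(x)>0$ for all $i$.}
\end{equation}
For a suitable $L=O(\ph/\ell)=O(\ph^\delta)$ that does not depend on the instance, $P$ is the union of the \emph{cells}
\[
C_\sigma=\{x\in\R^n: D^{\sigma_i-1}\le s_i(x)\le D^{\sigma_i}\text{ for all }i\},\qquad\sigma\in\{1,\dots,L\}^M .
\]
The cell $C_\sigma$ has diameter at most $1$ in the norm
\[
\|y\|_\sigma=\max_i |a_i^Ty|\,/\,D^{\sigma_i}.
\]

Apply basis reduction to the Euclidean version of this norm. The resulting basis has bounded orthogonality defect, so each basis vector has a distance from the span of the others that is at least a constant fraction of its length. After sorting, a short computation thus gives a basis $v_1,\dots,v_n$ of $\Z^n$ with $\|v_1\|_\sigma\le\dots\le\|v_n\|_\sigma$ and
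\begin{equation}\label{eq:reduced}
|y_j|\cdot\|v_j\|_\sigma\le\kappa\,\Big\|\sum_{i=1}^n y_iv_i\Big\|_\sigma\qquad\text{for all }y\in\R^n\text{ and all }j ,
\end{equation}
where $\kappa\ge1$ is a constant integer. We call it the \emph{reduced basis} for $\sigma$. A nonempty cell is of the first of the following kinds that applies.
\begin{itemize}
\item \emph{Fat:} $\|v_1\|_\sigma<1/D$. For an integer point $x\in C_\sigma$, both $x\pm v_1$ lie in $P$ by~\eqref{eq:positive}. So $C_\sigma$ contains no vertex of $P_I$.
\item \emph{Thin:} $\|v_n\|_\sigma>\kappa$. By~\eqref{eq:reduced}, the coefficient of $v_n$ varies by less than $1$ on $C_\sigma$. So all integer points of $C_\sigma$ lie in one lattice hyperplane, which can be computed from the vertices of $C_\sigma$.
\item \emph{Round:} $1/D\le\|v_j\|_\sigma\le\kappa$ for all $j$.
\end{itemize}
Let $T_\sigma=(C_\sigma)_I$ if $\sigma$ is thin and $T_\sigma=\emptyset$ otherwise. For each $\sigma$, this family is $(n-1)$-reducible.

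Now fix one of the $2^n$ cosets $\Lambda$ of $2\Z^n$ in $\Z^n$, and let $\sigma$ be round. Choose $o\in\Lambda$ that differs from a vertex of $C_\sigma$ by $\sum_j\theta_jv_j$ with all $|\theta_j|\le1$. With $V=(v_1,\dots,v_n)$, the \emph{local coordinates} $z$ of a point $x$ are defined by
\[
x=o+2Vz .
\]
They map $\Lambda$ onto $\Z^n$. By~\eqref{eq:reduced}, every point of $C_\sigma$ has $\|z\|\le D^2$.

As an affine function of $z$, the scaled slack $s_i(x)/D^{\sigma_i}$ has coefficients $O(1)$. Round them to multiples of $D^{-5}$ and call the result $\tilde s_i(z)$. On the box $\|z\|\le D^2$ the rounding error is at most $1/(4D)$. Define
\[
G_\sigma=\Big\{o+2Vz:\ \|z\|\le D^2,\ \ \tilde s_i(z)\ge\tfrac3{4D}\text{ for all }i\Big\},\qquad H_\sigma=\conv(G_\sigma\cap\Lambda).
\]
Then $C_\sigma\subseteq G_\sigma$, and
\begin{equation}\label{eq:G}
\frac1{2D}\le\frac{s_i(x)}{D^{\sigma_i}}\le D^3\qquad\text{for all }x\in G_\sigma\text{ and all }i.
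\end{equation}
In particular $H_\sigma\subseteq P_I$ by~\eqref{eq:positive}. In local coordinates, $H_\sigma$ is the integer hull of a polytope with $O(1)$ inequalities whose coefficients have only $O(\ell)$ bits.

The local coordinates of $(t,x)\in\R^{1+n}$ are $(t,z)$, where $x=to+2Vz$. We write $\dist_\sigma$ for the distance in these coordinates. It differs from $\dist$ by a factor of at most $2^{O(\ph)}$.

\subsection{Two distant cells}\label{sec:two}

Let $\Gamma\ge\Gamma_0$ be an integer, where $\Gamma_0$ is a large constant, and put $K=2n\Gamma^n$. The value of $\Gamma$ is chosen in Section~\ref{sec:rec}. No constant in this section or the next depends on it.

Let $\sigma$ and $\tau$ be round with $\|\sigma-\tau\|\ge K$. Let $\mu$ be their coordinatewise maximum, so that $\|\cdot\|_\mu$ is bounded by both $\|\cdot\|_\sigma$ and $\|\cdot\|_\tau$. Let $w_1,\dots,w_n$ be the reduced basis for $\mu$.

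\begin{lemma}\label{lem:gap}
There are $k\in\{1,\dots,n\}$ and $h\ge1$ such that
\[
\|w_j\|_\mu\le D^{-\Gamma h}\ \text{ for }j\le k\qquad\text{and}\qquad\|w_j\|_\mu\ge D^{-h}\ \text{ for }j>k .
\]
\end{lemma}

\begin{proof}
By symmetry assume $\tau_i\ge\sigma_i+K$ for some $i$. Take $p\in C_\sigma$ and $p'\in C_\tau$, and let $y=p'-p$. Then $\|y\|_\mu\le1$ and $\|y\|_\sigma\ge D^{K-1}-1$. Write $y=\sum_jy_jv_j$ in the reduced basis for $\sigma$. Since $\|v_j\|_\sigma\le\kappa$, some $|y_j|$ is at least $D^{K-2}$.

Replacing this $v_j$ by $y$ gives $n$ vectors of $\mu$-norm at most $\kappa$ whose determinant is $\pm y_j$. By~\eqref{eq:reduced}, their coordinates in the basis $w_1,\dots,w_n$ are at most $\kappa^2/\|w_1\|_\mu$ in absolute value. Hence
\[
D^{K-2}\le n!\,\big(\kappa^2/\|w_1\|_\mu\big)^n\le\big(D/\|w_1\|_\mu\big)^n ,
\]
and so $\|w_1\|_\mu\le D^{-\Gamma^n}$. Let $k$ be the largest index with $\|w_k\|_\mu\le D^{-\Gamma^{n-k+1}}$, and put $h=\Gamma^{n-k}$.
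\end{proof}

We fix $k$ and $h$ as in this proof. Let $W$ be the span of $w_1,\dots,w_k$, and let $\pi:\R^n\to\R^{n-k}$ return the last $n-k$ coordinates in the basis $w_1,\dots,w_n$. These objects are symmetric in $\sigma$ and $\tau$. By~\eqref{eq:reduced} we have $\|\pi y\|\le\kappa D^h\|y\|_\mu$. In particular, if $V$ is the reduced basis for $\sigma$, then
\begin{equation}\label{eq:piV}
\text{$\pi V$ is an integer matrix of full row rank with entries at most $\kappa^2D^h$ in absolute value.}
\end{equation}
We relax $H_\sigma$ by dropping integrality along $W$:
\[
R_{\sigma\tau}=\conv\{x\in G_\sigma:\ \pi x\in\pi\Lambda\}\supseteq H_\sigma .
\]
For $k=n$ this is $G_\sigma$. To have a family defined on all instances, we put $R_{\sigma\tau}=G_\sigma$ if $\sigma$ is round and $\tau$ is not, and $R_{\sigma\tau}=\emptyset$ if $\sigma$ is not round.

\begin{lemma}\label{lem:R}
The family $R_{\sigma\tau}$ is $(n-1)$-reducible. If $\sigma$ and $\tau$ are round, then the local coordinates of the vertices of $R_{\sigma\tau}$ have $O(h\ell)$ bits.
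\end{lemma}

\begin{proof}
The polytope $G_\sigma$ is the convex hull of $O(1)$ points, so we may assume that both cells are round. We have $\pi\Lambda=\pi o+2\Z^{n-k}$. A vertex of a fiber $\{x\in G_\sigma:\pi x=\pi o+2y\}$ is determined by the equation $\pi x=\pi o+2y$ together with a set $J$ of $k$ tight inequalities of $G_\sigma$. For each $J$ for which this linear system is nonsingular, let $\psi_J(y)$ be its solution, and let $Q_J=\psi_J^{-1}(G_\sigma)\subseteq\R^{n-k}$. Then
\[
R_{\sigma\tau}=\conv\bigcup_J\psi_J\big((Q_J)_I\big),
\]
and $n-k\le n-1$. The computation is short. Indeed $\Gamma^n\le K\le L$, so the thresholds that define $k$ have $O(\ph)$ bits.

In local coordinates the fiber is given by $\pi Vz=y$ and by inequalities with $O(\ell)$ bits. If it is nonempty, then $\|y\|\le D^{O(h)}$. The second claim follows from~\eqref{eq:piV} and Cramer's rule.
\end{proof}

The next lemma bounds the violation of a valid inequality on $R_{\sigma\tau}$ from above, and its slack on the two cells together from below. Both bounds involve the same number $\gamma$.

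\begin{lemma}\label{lem:two}
Let $\sigma,\tau$ be round with $\|\sigma-\tau\|\ge K$. Let $g$ be a linear function on $\R^{1+n}$ that is nonnegative on $\wh{P_I}$, and put
\[
\gamma=\gamma_{\sigma\tau}=\max\{g(0,y):\ y\in W,\ \|y\|_\mu\le1\}.
\]
Then
\begin{enumerate}[(i)]
\item $g(1,p)\ge-D^{-\Gamma h+O(h)}\,\gamma$ for all $p\in R_{\sigma\tau}$;
\item $g(1,p)+g(1,p')\ge\gamma/(4D)$ for all $p\in R_{\sigma\tau}$ and $p'\in R_{\tau\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x\in\R^n$ \emph{deep} if $\pi x$ is integral and $s_i(x)\ge D^{1-\Gamma h}D^{\mu_i}$ for all $i$. A deep point is a convex combination of the integer points obtained by rounding its coefficients of $w_1,\dots,w_k$ up or down. These are at $\mu$-distance at most $nD^{-\Gamma h}<D^{1-\Gamma h}$ from $x$, so they lie in $P$ by~\eqref{eq:positive}. Hence $g(1,x)\ge0$ for every deep $x$.

By convexity, it suffices to consider $p\in G_\sigma$ with $\pi p\in\pi\Lambda$, and in (ii) also $p'\in G_\tau$ with $\pi p'\in\pi\Lambda$.

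\medskip
(i) We take a small step from $p$ towards the cell $\tau$ and correct it so that it stays in the fiber of $p$. Choose $\bar p\in C_\tau$ and let $y=\bar p-p$. By~\eqref{eq:G} we have $\|y\|_\mu\le D^3$, so $\|\pi y\|\le D^{O(h)}$. By~\eqref{eq:piV} and Cramer's rule there is a $y'\in\R^n$ with $\pi y'=\pi y$ and $\|y'\|_\sigma\le D^{O(h)}$. Put
\[
\theta=D^{2-\Gamma h},\qquad x=p+\theta(y-y').
\]
Since $\Gamma\ge\Gamma_0$, we have $\theta\le1/8$ and $\theta\|y'\|_\sigma\le1/(8D)$. Therefore
\[
s_i(x)\ \ge\ (1-\theta)s_i(p)+\theta s_i(\bar p)-\theta|a_i^Ty'|
\ \ge\ \frac{D^{\sigma_i}}{4D}+\frac{\theta D^{\tau_i}}{D}-\frac{D^{\sigma_i}}{8D}
\ \ge\ \frac\theta D\,D^{\mu_i}.
\]
Moreover $\pi x=\pi p$, so $x$ is deep. As $y-y'\in W$, we obtain
\[
g(1,p)\ \ge\ g(1,x)-\theta\,\|y-y'\|_\mu\,\gamma\ \ge\ -D^{-\Gamma h+O(h)}\gamma .
\]

(ii) Let $x=(p+p')/2$. Both $\pi p$ and $\pi p'$ lie in the same coset of $2\Z^{n-k}$, so $\pi x$ is integral. By~\eqref{eq:G} we have $s_i(x)\ge D^{\mu_i}/(4D)$ for all $i$. Thus $x-y$ is deep for every $y\in W$ with $\|y\|_\mu\le1/(8D)$. It follows that $g(1,x)\ge\gamma/(8D)$.
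\end{proof}

\subsection{The merging principle}\label{sec:merge}

We need an error bound that scales with the violation of an inequality on a relaxation, not with the norm of the inequality. It is proved in the appendix.

\begin{lemma}\label{lem:error}
Let $H\subseteq R\subseteq\R^n$ be polytopes whose vertices have at most $\lambda\ge1$ bits. Let $g$ be linear and nonnegative on $\wh H$, and let $g(1,p)\ge-\alpha$ on $R$ for some $\alpha\ge0$. Then $g(\xi)\ge-2^{O(\lambda)}\,\alpha\,\dist(\xi,\wh H)$ for all $\xi\in\wh R$.
\end{lemma}

In the next proposition, the case $\eta=0$ carries the idea. The contribution of a cell may miss $\wh H_\sigma$ by a large multiple of the weight of the other cells, and yet the total lies exactly in $\wh{P_I}$.

\begin{proposition}\label{prop:merge}
Let $\mathcal S$ be a set of round cells with $\|\sigma-\tau\|\ge K$ for distinct $\sigma,\tau\in\mathcal S$. Let $\eta\ge0$, and let $\xi_\sigma=(t_\sigma,x_\sigma)$ with $t_\sigma\ge0$ satisfy, for all $\sigma\in\mathcal S$,
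\begin{enumerate}[(a)]
\item $\dist(\xi_\sigma,\wh R_{\sigma\tau})\le\eta$ for all $\tau\in\mathcal S\setminus\{\sigma\}$, and
\item $\dist_\sigma(\xi_\sigma,\wh H_\sigma)\le D^{\Gamma/2}\sum_{\tau\in\mathcal S\setminus\{\sigma\}}t_\tau+\eta$.
\end{enumerate}
Then $\dist\big(\sum_{\sigma\in\mathcal S}\xi_\sigma,\ \wh{P_I}\big)\le2^{O(\ph)}\eta$.
\end{proposition}

\begin{proof}
For $|\mathcal S|\le1$ this follows from (b), so let $|\mathcal S|\ge2$. Write $X\gtrsim Y$ for $X\ge Y-2^{O(\ph)}\eta$. The cone $\wh{P_I}$ is generated by integer vectors with $O(\ph)$ bits. It is therefore defined by inequalities $g\ge0$ whose coefficients are integers with $O(\ph)$ bits. By Hoffman's bound (see~\cite[Theorem~10.5]{Sch86}), the distance of a point from this cone is at most $2^{O(\ph)}$ times the largest violation. So we fix such a $g$ and show that $\sum_\sigma g(\xi_\sigma)\gtrsim0$. Note that $|\mathcal S|$ and all numbers $\gamma_{\sigma\tau}$ are at most $2^{O(\ph)}$.

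Using (a), choose $\xi_{\sigma\tau}\in\wh R_{\sigma\tau}$ within distance $\eta$ of $\xi_\sigma$. If every $\sigma$ has a $\tau$ with $g(\xi_{\sigma\tau})\ge0$, then $g(\xi_\sigma)\gtrsim0$ for every $\sigma$ and we are done. Otherwise fix a $\sigma$ with $g(\xi_{\sigma\tau})<0$ for all $\tau\ne\sigma$. Put
\[
\gamma=\min_{\tau\ne\sigma}\gamma_{\sigma\tau},\qquad \bar t=\sum_{\tau\ne\sigma}t_\tau .
\]

\emph{The gain in the other cells.} Let $\tau\neq\sigma$. The polytope $R_{\sigma\tau}$ contains a point $p$ with $g(1,p)<0$. By Lemma~\ref{lem:two}(ii), $g(1,p')\ge\gamma/(4D)$ for all $p'\in R_{\tau\sigma}$. Applying this to $\xi_{\tau\sigma}$ gives $g(\xi_\tau)\gtrsim t_\tau\gamma/(4D)$. Hence
\begin{equation}\label{eq:gain}
\sum_{\tau\ne\sigma}g(\xi_\tau)\ \gtrsim\ \frac{\gamma\,\bar t}{4D}.
\end{equation}

\emph{The loss in the cell $\sigma$.} Let $\tau$ attain the minimum $\gamma$, and let $h$ belong to the pair $\sigma,\tau$. We apply Lemma~\ref{lem:error} to $H_\sigma\subseteq R_{\sigma\tau}$ in local coordinates. Here $\lambda=O(h\ell)$ by Lemma~\ref{lem:R}, and $\alpha=D^{-\Gamma h+O(h)}\gamma$ by Lemma~\ref{lem:two}(i). Since $h\ge1$ and $\Gamma\ge\Gamma_0$,
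\[
g(\xi_{\sigma\tau})\ \ge\ -D^{-\Gamma h+O(h)}\,\gamma\,\dist_\sigma(\xi_{\sigma\tau},\wh H_\sigma)
\ \ge\ -D^{-\Gamma/2-2}\,\gamma\,\dist_\sigma(\xi_{\sigma\tau},\wh H_\sigma).
\]
By (b), the distance on the right is at most $D^{\Gamma/2}\bar t+2^{O(\ph)}\eta$. Thus
\begin{equation}\label{eq:loss}
g(\xi_\sigma)\ \gtrsim\ -\frac{\gamma\,\bar t}{D^2}.
\end{equation}
As $D\ge4$, adding \eqref{eq:gain} and \eqref{eq:loss} proves the claim.
\end{proof}

\subsection{The recursion}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
We use induction on $n$. For $n=0$ an instance reads $0\le b$. We test this by a circuit and require its output wire to equal $t$.

Let $n\ge1$. We use the statement for $n-1$ with $\eps/2$ in place of $\eps$. By Lemma~\ref{lem:reduce}, the families $T_\sigma$ and $R_{\sigma\tau}$ then have formulations of size $O(\ph^{2+\eps/2})$ and sensitivity $O(\ph\log^3\ph)$. We construct the formulation for $(n,\ph)$-instances by recursion on $\ph$, and denote its size by $S(\ph)$ and its sensitivity by $\rho(\ph)$.

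For $\ph<\ph_0$, take the cone generated by all vectors $(1,\beta,x)$, where $\beta$ is an instance and $x$ is an integer point of it. In any conic combination, the generators with index different from $\beta$ have total weight $O(\|u-t\beta\|)$. So the size and the sensitivity are $O(1)$. Now let $\ph\ge\ph_0$.

\paragraph{The shared formulation.}
Consider the integer hulls of all polytopes that are given by $\|z\|\le D^2$ and $M$ further inequalities with $O(\ell)$ bits, as the $G_\sigma$ are in local coordinates. This family is $n$-reducible, with $\ell$ in place of $\ph$. By Lemma~\ref{lem:reduce} it has a formulation $F^*$ with
\begin{equation}\label{eq:star}
\text{size }\ O(S(c\ell))+\ell^2\log^{O(1)}\ell\qquad\text{and sensitivity }\ \rho^*=\rho(c\ell)+O(\ell\log^3\ell).
\end{equation}
We have $c\ell\le\ph/2$ because $\ph\ge\ph_0$. Choose
\[
\Gamma=\max\{\Gamma_0,\ 2\lceil\rho^*/\ell\rceil+6\},\qquad\text{so that}\qquad 2^{\rho^*}+D^2\le D^{\Gamma/2}.
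\]

\paragraph{The system.}
A \emph{group} consists of a coset $\Lambda$ of $2\Z^n$ and a residue class $\mathcal G$ of $\{1,\dots,L\}^M$ modulo $K$. There are at most $2^nK^M$ groups, and they do not depend on the instance. For each group and each $\sigma\in\mathcal G$ we introduce variables $t_\sigma,u_\sigma,x_\sigma,z_\sigma$, with the entries of $u_\sigma$ in $[0,t_\sigma]$, and the following constraints.
\begin{enumerate}[(1)]
\item A circuit with input $u_\sigma$ and wires in $[0,t_\sigma]$ decides whether $\sigma$ is round, and if so computes $o$, $V$ and the description of $G_\sigma$ in local coordinates. The wire that reports roundness must equal $t_\sigma$. Let $d_\sigma$ be the vector of wires that describe $G_\sigma$.
\item We require $\|z_\sigma\|\le D^2t_\sigma$ and $\|x_\sigma\|\le2^{O(\ph)}t_\sigma$, and impose $x_\sigma=t_\sigma o+2Vz_\sigma$ with variable coefficients.
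\item For each $\tau\in\mathcal G\setminus\{\sigma\}$, the vector $(t_\sigma,u_\sigma,x_\sigma)$ satisfies the formulation of $R_{\sigma\tau}$.
\end{enumerate}
The whole group uses a single copy of $F^*$:
\begin{enumerate}[(1),start=4]
\item $\sum_{\sigma\in\mathcal G}(t_\sigma,d_\sigma,z_\sigma)\in F^*$.
\end{enumerate}
Finally, $(t,u,x)$ is the sum of the vectors $(t_\sigma,u_\sigma,x_\sigma)$ of all groups and of one further summand for each $\sigma\in\{1,\dots,L\}^M$, which satisfies the formulation of $T_\sigma$.

\paragraph{Condition (F1).}
Let $x$ be a vertex of $P_I$, where $P$ is the instance $\beta$. Then $x$ lies in a thin or a round cell $\sigma$. If $\sigma$ is thin, we use the summand for $T_\sigma$. If $\sigma$ is round, we use the summand for $\sigma$ in the group whose coset contains $x$. We give this summand the value $(1,\beta,x)$ and set all others to zero. In the round case, (1) and (2) hold with the true values, and (3) and (4) hold because $x\in H_\sigma\subseteq R_{\sigma\tau}$. Convexity gives (F1) for all of $P_I$.

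\paragraph{Condition (F2).}
Fix a solution of the system and an instance $\beta$, and let $e=\|u-t\beta\|$. All cells and polytopes below refer to $\beta$. Each summand has input error at most $e$. So there is an
\[
\eta_0=2^{O(\ph\log^3\ph)}e
\]
that bounds the wire errors in (1), the error of the equation in (2), and the distances in (F2) for all $R_{\sigma\tau}$ and $T_\sigma$. In particular, the summands for the $T_\sigma$ are within $\eta_0$ of $\wh{P_I}$.

Consider a group, and let $\mathcal S$ be the set of round cells in $\mathcal G$. For $\sigma\in\mathcal G\setminus\mathcal S$, constraint (1) gives $t_\sigma\le\eta_0$, and hence $\|(t_\sigma,x_\sigma)\|\le2^{O(\ph)}\eta_0$. For $\sigma\in\mathcal S$, let $\xi_\sigma$ be the vector with local coordinates $(t_\sigma,z_\sigma)$. It is within $\eta_0$ of $(t_\sigma,x_\sigma)$. So (3) gives $\dist(\xi_\sigma,\wh R_{\sigma\tau})\le2\eta_0$.

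Now fix $\sigma\in\mathcal S$ and put $t'=\sum_{\tau\in\mathcal G\setminus\{\sigma\}}t_\tau$. The entries of $d_\tau$ lie in $[0,t_\tau]$. So the input error of $F^*$ in (4), with respect to the true description of $G_\sigma$, is at most $t'+\eta_0$. Moreover $\sum_{\tau\in\mathcal G}(t_\tau,z_\tau)$ is within $D^2t'$ of $(t_\sigma,z_\sigma)$. Therefore
\[
\dist_\sigma(\xi_\sigma,\wh H_\sigma)\ \le\ (2^{\rho^*}+D^2)(t'+\eta_0)
\ \le\ D^{\Gamma/2}\!\!\sum_{\tau\in\mathcal S\setminus\{\sigma\}}\!\!t_\tau\ +\ (2^{\rho^*}+D^2)(L^M+1)\,\eta_0 .
\]
Proposition~\ref{prop:merge} applies with $\eta=2^{\rho^*+O(\ph)}\eta_0$. Summing over the at most $2^nL^M$ nonempty groups and over the $T_\sigma$, we obtain (F2) with
\[
\rho(\ph)\ \le\ \rho^*+O(\ph\log^3\ph)\ \le\ \rho(c\ell)+O(\ph\log^3\ph).
\]
The constant here does not depend on $\Gamma$. As $c\ell\le\ph/2$, it follows that $\rho(\ph)=O(\ph\log^3\ph)$.

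\paragraph{The size.}
By~\eqref{eq:star} we now have $\rho^*=O(\ell\log^3\ell)$. Hence $\Gamma=O(\log^3\ph)$, and there are only $2^nK^M=\log^{O(1)}\ph$ groups. The rest of the system consists of $O(L^{2M})=O(\ph^{\eps/2})$ parts of size $O(\ph^{2+\eps/2})$ each. Thus
\[
S(\ph)\ \le\ O(\ph^{2+\eps})+\log^{O(1)}\ph\cdot S\big(c\lceil\ph^{1-\delta}\rceil\big).
\]
For large $\ph$ one has $\log^{O(1)}\ph\cdot(c\lceil\ph^{1-\delta}\rceil)^{2+\eps}\le\frac12\ph^{2+\eps}$. By induction, $S(\ph)=O(\ph^{2+\eps})$.
\end{proof}

Every step of the construction is explicit, so the system can be written down in time polynomial in its size.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let the constants depend on $m$ as well. Then the family of the integer hulls in question is $n$-reducible. Take the formulation given by Theorem~\ref{thm:induction} and Lemma~\ref{lem:reduce}, substitute $t=1$ and $u=\langle A,b\rangle$, and move these terms to the right-hand side.
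\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\cite[Theorem~17.1]{Sch86} there is an integer $N=2^{O(\ph)}$ such that $P_I=Q_I+\{y:Ay\le0\}$, where $Q=P\cap[-N,N]^n$. The polytope $Q$ has a triangulation into $O(m^{\lfloor n/2\rfloor})$ simplices spanned by its vertices~\cite{Cla88}, which can be computed from its face lattice in the stated time. Each simplex is an $(n,O(\ph))$-instance $\beta_i$. For each $i$ take a copy of the formulation from Theorem~\ref{thm:induction}, with variables $(t_i,u_i,x_i)$, and add the equation $u_i=t_i\beta_i$. Then $(t_i,x_i)$ ranges exactly over the cone over the integer hull of the $i$-th simplex. The constraints
\[
\sum_it_i=1,\qquad x=y+\sum_ix_i,\qquad Ay\le0
\]
complete an extended formulation of $P_I$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Knapsack and cutting stock}

Let $a\in\Z^n_{>0}$ be a vector of item sizes, $a_0\in\Z_{>0}$ a capacity and $r\in\Z^n_{\ge0}$ a vector of multiplicities, all with $\ph$ bits. The \emph{patterns} are the integer points of $P=\{x:0\le x\le r,\ a^Tx\le a_0\}$. The Gilmore--Gomory LP has a variable $\lambda_p\ge0$ for each pattern $p$, and it minimizes $\sum_p\lambda_p$ subject to $\sum_p\lambda_pp=r$.

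\begin{corollary}
The knapsack polytope $P_I$ has an extended formulation of size $f(n,\eps)\ph^{2+\eps}$. The value of the Gilmore--Gomory LP is the optimum of an explicit linear program of the same size.
\end{corollary}

\begin{proof}
The system defining $P$ is an $(n,\ph)$-instance $\beta$. With the equation $u=t\beta$, Theorem~\ref{thm:induction} gives an extended formulation of $\wh{P_I}$. Its section at $t=1$ is $P_I$, and the Gilmore--Gomory value is $\min\{t:(t,r)\in\wh{P_I}\}$.
\end{proof}

\subsection{The elementary closure}

The \emph{elementary closure} $P'$ of $P$ is defined by all inequalities $\lambda^TAx\le\lfloor\lambda^Tb\rfloor$ with $\lambda\ge0$ and $\lambda^TA$ integral.

\begin{corollary}
If $P\subseteq\R^n$ is a polytope given by $m$ inequalities with $\ph$-bit integer coefficients, then $P'$ has an extended formulation of size $f(n,\eps)\,m^n\ph^{2+\eps}$.
\end{corollary}

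\begin{proof}
We may assume $P\neq\emptyset$. It suffices to use multipliers $\lambda\in[0,1]^m$ that are supported on a set $J$ of $n$ linearly independent rows~\cite{Sch80}. As in~\cite{BE01}, we view the cuts for a fixed $J$ as the integer points of a polytope. With $\nu=|\det A_J|$ and $\lambda=A_J^{-T}c$, let
\[
Q_J=\big\{(c,c_0)\in\R^{n+1}:\ 0\le\lambda\le1,\ \ \lambda^Tb_J-1+1/\nu\le c_0\le\lambda^Tb_J\big\}.
\]
For integral $c$ the number $\lambda^Tb_J$ is a multiple of $1/\nu$. So the integer points of $Q_J$ are exactly the cuts $c^Tx\le c_0$ that belong to $J$, and $0$ is one of them.

The polytope $Q_J$ has $2n+2$ inequalities with $O(\ph)$ bits. By Theorem~\ref{thm:main} we can write $(Q_J)_I=\{w:\exists y\ \ Ew+E'y\le d\}$ with a system of size $O(\ph^{2+\eps})$. Following Martin~\cite{Mar91}, we dualize. A point $x$ satisfies all cuts for $J$ if and only if there is a $\zeta\ge0$ with
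\[
E^T\zeta=(x,-1),\qquad E'^T\zeta=0,\qquad d^T\zeta\le0 .
\]
Imposing these systems for the at most $m^n$ sets $J$ gives $P'$.
\end{proof}

\subsection{2-stage stochastic programs with large entries}

Let $U_i,V_i\in\Z^{k\times k}$ and $b_i\in\Z^k$ have $\ph$-bit entries, for $i=1,\dots,N$. For a first-stage decision $x\in\{0,\dots,2^\ph-1\}^k$, the recourse in scenario $i$ is an integer point of
\[
P_i(x)=\{y\in[0,2^\ph]^k:\ V_iy=b_i-U_ix\}.
\]

\begin{corollary}
There is a mixed-integer linear system of size $f(k,\eps)\,N\ph^{2+\eps}$, whose only integer variables are the $k\ph$ binary digits of $x$, that projects onto
\[
\big\{(x,y_1,\dots,y_N):\ x\in\{0,\dots,2^\ph-1\}^k,\ \ y_i\in P_i(x)_I\text{ for all }i\big\}.
\]
\end{corollary}

\begin{proof}
A short computation produces the digits of the system defining $P_i(x)$ from the digits of $x$. If these are binary, then the circuit construction of Section~\ref{sec:lp} with $t=1$ has no error. Use its output wires in the right-hand side of the system from Theorem~\ref{thm:universal}, with $n=k$ and $m=4k$.
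\end{proof}

Thus the number of integer variables does not depend on the number of scenarios, and one system serves all linear objectives.

\appendix

\section{An error bound relative to a relaxation}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Let $\xi\in\wh R$. Consider the representations
\[
\xi=\sum_{v}\zeta_v\,(1,v)+\sum_{w}\zeta'_w\,(1,w),\qquad\zeta,\zeta'\ge0,
\]
where $v$ ranges over the vertices of $H$ and $w$ over the vertices of $R$. Let $\theta$ be the minimum of $\sum_w\zeta'_w$. Applying $g$ to an optimal representation gives $g(\xi)\ge-\alpha\theta$.

By linear programming duality, $\theta$ is the maximum of $y^T\xi$ over all $y\in\R^{1+n}$ with
\[
y^T(1,v)\le0\ \text{ for all }v\qquad\text{and}\qquad y^T(1,w)\le1\ \text{ for all }w .
\]
The maximum is attained on a minimal face of this polyhedron, which is the solution set of at most $n+1$ of the constraints taken as equations. By Cramer's rule there is an optimal $y$ with $\|y\|_1\le2^{O(\lambda)}$. For every $\xi'\in\wh H$ we have $y^T\xi'\le0$, and hence
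\[
\theta=y^T\xi\le y^T(\xi-\xi')\le2^{O(\lambda)}\|\xi-\xi'\| .
\]
Taking $\xi'$ closest to $\xi$ completes the proof.
\end{proof}

\end{document}
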